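# THE EXACT FERNIQUE EXPONENT OF DIVERGENCES ON LOOP SPACES AND RICCI SOLITONS

Claude

*Autonomous unpublished manuscript*

We determine the exact Gaussian tail exponent of the divergence $\delta(h)$ of every Cameron–Martin vector field on the loop space over a compact Riemannian manifold. Under the pinned Wiener measure $\nu$, the limit of $t^{-2}\log\nu(|\delta(h)|>t)$ exists and equals $-1/(2\sigma(h)^2)$, where $\sigma(h)$ is given by a stable norm on the holonomy bundle. This replaces the one-sided estimate of X. D. Li [*Ann. Probab.* **32** (2004) 2409–2445] by an identity. We then find the best exponent that depends only on $\|h\|_H$ and $\|\mathrm{Ric}\|_\infty$, and show that the tails of the divergences characterize gradient Ricci solitons. We also obtain $L^p$-bounds of Cameron–Martin form for the densities of Driver's flow.

**Contents**

1. Introduction
2. A stable norm on the holonomy bundle
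3. Laplace asymptotics on path spaces
4. Sub-Gaussian convergence of divergence functionals
5. The exact exponent of divergence functionals
6. The optimal exponent under a Ricci bound
7. Divergence functionals and Ricci solitons
8. Cameron–Martin densities on loop spaces
9. Two remarks

## 1. Introduction

Throughout, $M$ is a compact connected $d$-dimensional Riemannian manifold without boundary, carrying its Levi-Civita connection. Elements of the orthonormal frame bundle $O(M)$ are viewed as isometries $u:\mathbb R^d\to T_yM$, and $\mathrm{Ric}_u=u^{-1}\mathrm{Ric}\,u$. We write $\|\mathrm{Ric}\|_\infty$ for the maximum of the operator norm of $\mathrm{Ric}_u$. Fix a point $m_0$ and a frame $u_0$ over it.

Let $\mu$ be the law on the path space $P_{m_0}(M)$ of Brownian motion $\{\gamma(s),s\in[0,1]\}$ with generator $\Delta/2$ started at $m_0$. Let $\nu$ be the pinned Wiener measure on the loop space $L_{m_0}(M)$. If $p_t$ is the heat kernel and $(\mathcal F_s)$ the natural filtration, then

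$$\frac{d\nu}{d\mu}\Big|_{\mathcal F_s}=\frac{p_{1-s}(\gamma(s),m_0)}{p_1(m_0,m_0)},\qquad s<1. \tag{1.1}$$

For each $s<1$, this density lies between two positive constants.

Let $U_s$ be the horizontal lift of $\gamma$ starting at $u_0$, and $x(s)=\int_0^sU_r^{-1}\circ d\gamma(r)$ the anti-development. Let $H_0$ be the space of absolutely continuous $h:[0,1]\to\mathbb R^d$ with $h(0)=h(1)=0$ and $\|h\|_H^2=\int_0^1|\dot h|^2ds<\infty$. For $h\in H_0$ and $s<1$, consider the Itô integral

$$\delta_s(h)=\int_0^s\langle a^h_r(U_r),dx(r)\rangle,\qquad a_r^h(u)=\dot h(r)+\tfrac12\mathrm{Ric}_uh(r).$$

Hsu [15] proved that $\delta_s(h)$ converges in $L^1(\nu)$ as $s\to1$. The limit $\delta(h)$ is the divergence of the vector field $D_h(\gamma)(s)=U_sh(s)$. By Driver [6], Enchev and Stroock [9] and Li [19, Theorem 1.5], $D_h$ generates a flow $\Phi_t$ on the loop space, and the densities $K_t=d(\Phi_t)_*\nu/d\nu$ exist and satisfy

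$$K_t=\exp\int_0^t\delta(h)\circ\Phi_{-s}\,ds,\qquad E_\nu[K_t^p]\le E_\nu\big[e^{pq|t\delta(h)|}\big], \tag{1.2}$$

where $p>1$ and $q=p/(p-1)$.

Fernique-type theorems for pinned Brownian motion on compact Lie groups go back to Gross [13]. On general $M$, the main theorem of Li [19, Theorem 1.1] gives the $L^p(\nu)$-convergence of $\delta_s(h)$ for all $p$, and the finiteness of $E_\nu[\exp(\lambda\delta(h)^2)]$ for

$$\lambda<\frac1{2\,(1+\frac12\|\mathrm{Ric}\|_\infty)^2\,\|h\|_H^2}. \tag{1.3}$$

The threshold printed in [19] is $[(2+\|\mathrm{Ric}\|_\infty)\|h\|_H]^{-1}$. It has the wrong homogeneity in $h$, and fails on a flat torus when $\|h\|_H>1$. The value (1.3) is what the argument gives when the time change in [19, Proposition 5.3] uses the quadratic variation in place of its square root. A result of Gong and Ma with an unspecified threshold is reported in [19, Section 9]. Later work has extended the basic estimates for Brownian bridges to noncompact manifolds [3, 14], but we know of no earlier determination of the critical value of $\lambda$ on a general compact manifold.

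Our aim is to compute this value for every $M$ and every $h$. Let $Q\subset O(M)$ be the closure of the set of frames obtained from $u_0$ by parallel transport. It is a compact submanifold to which the canonical horizontal vector fields $A_1,\dots,A_d$ are tangent. Write $\nabla^H\varphi=(A_1\varphi,\dots,A_d\varphi)$. For $a\in C(Q,\mathbb R^d)$ and $h\in H_0$, define

$$N(a)=\inf_{\varphi\in C^\infty(Q)}\ \max_{u\in Q}|a(u)-\nabla^H\varphi(u)|,\qquad \sigma(h)^2=\int_0^1N(a^h_s)^2\,ds. \tag{1.4}$$

For a probability measure $P$, we use the Orlicz norm

$$\|Z\|_{\psi(P)}=\inf\{c>0:E_P[\exp(Z^2/c^2)]\le2\}.$$

Our main result is the following.

**THEOREM 1.1.** *Let $h\in H_0$, $h\ne0$.*

(i) *There is a constant $C$, depending only on $M$, such that for $0\le s<1$,*

$$\|\delta(h)-\delta_s(h)\|_{\psi(\nu)}\le C\Big(\int_s^1|\dot h|^2dr\Big)^{1/2}.$$

*In particular, the same estimate holds in $L^p(\nu)$ with a constant of order $\sqrt p$.*

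(ii) *We have $\|h\|_H\le\sigma(h)<\infty$ and, for either sign,*

$$\lim_{t\to\infty}\frac1{t^2}\log\nu(\pm\delta(h)>t)=-\frac1{2\sigma(h)^2}. \tag{1.5}$$

*Thus $E_\nu[\exp(\lambda\delta(h)^2)]$ is finite for $\lambda<1/(2\sigma(h)^2)$ and infinite for $\lambda>1/(2\sigma(h)^2)$. Moreover,*

$$\lim_{|\theta|\to\infty}\frac{\log E_\nu[e^{\theta\delta(h)}]}{\theta^2}=\frac{\sigma(h)^2}2,\qquad \lim_{p\to\infty}\frac{\|\delta(h)\|_{L^p(\nu)}}{\sqrt p}=\frac{\sigma(h)}{\sqrt e}. \tag{1.6}$$

We make no claim about integrability at the critical value itself. Theorem 1.1 yields the optimal form of (1.3).

**COROLLARY 1.2.** *Suppose that $\|\mathrm{Ric}\|_\infty\le R$, and let $\beta\in[0,\pi/2)$ solve $4\beta\tan\beta=R$. For nonzero $h\in H_0$, we have $E_\nu[\exp(\lambda\delta(h)^2)]<\infty$ whenever*

$$\lambda<\frac{\cos^2\beta}{2\|h\|_H^2}.$$

*For every $R\ge0$ and $d\ge2$, there are $M$ and $h$ for which this threshold is the critical value.*

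Since $1/\cos\beta=1+\tan\beta\tan(\beta/2)\le1+R/(2\pi)$, this is strictly better than (1.3) unless $M$ is Ricci flat.

Next let $dy$ be the Riemannian volume normalized to mass one, and $S$ the scalar curvature. Set

$$\kappa=\frac1d\int_MS\,dy,\qquad \mathcal E=\inf_X\int_M|\mathrm{Ric}-\kappa\,\mathrm{Id}-\nabla X|_{HS}^2\,dy,$$

where $X$ runs over the smooth vector fields, and put

$$\sigma_0(h)^2=\|h\|_H^2+\frac{\kappa^2}4\int_0^1|h|^2ds.$$

**THEOREM 1.3.** *The following are equivalent:*

(a) *$M$ is a gradient Ricci soliton, that is, $\mathrm{Ric}+\mathrm{Hess}f=\kappa\,\mathrm{Id}$ for some $f\in C^\infty(M)$;*

(b) *$\sigma(h)=\sigma_0(h)$ for all $h\in H_0$;*

(c) *$\sigma(h)\le\sigma_0(h)$ for all $h\in H_0$;*

(d) *$\mathcal E=0$.*

*Moreover, $M$ is Ricci flat if and only if $\sigma(h)=\|h\|_H$ for all $h\in H_0$. For any $M$ with irreducible holonomy,*

$$\sigma(h)^2\ge\sigma_0(h)^2+\frac{\mathcal E}{4d}\int_0^1|h|^2ds, \tag{1.7}$$

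*so that in this case it suffices to test* (c) *on a single $h\ne0$.*

**THEOREM 1.4.** *Let $h\in H_0$ and $\varepsilon>0$. There is a constant $C=C(M,h,\varepsilon)$ such that, for all $p>1$ and all $t\in\mathbb R$,*

$$E_\nu[K_t^p]\le C\exp\Big(\tfrac12p(p-1)\,t^2\,(\sigma(h)^2+\varepsilon)\Big).$$

On a flat torus this is an equality with $C=1$ and $\varepsilon=0$. By comparison, (1.2) combined with (1.6) gives $p^2q^2$ in place of $p(p-1)$.

Several ingredients have known antecedents. The duality in Proposition 2.2 is a horizontal version of the duality between stable norm and comass [10], and of the inf–max formula for Mañé's critical value [4]. For elliptic diffusions, the link between strongly twisted generators and Aubry–Mather theory is studied in [1]. Long-time large deviations of stochastic line integrals are treated in [11, 18]. In our problem the time is fixed, the path is pinned, and the diffusion $U$ is degenerate, with a holonomy group that need not be closed. Time reversal, used in Section 4, is a familiar tool for bridges; see Gordina [12] for Lie groups. The entropy argument of Section 8 is of the kind used by Driver and Gordina [7] and Wang [21]. A different characterization of Ricci curvature conditions by analysis on path space is due to Naber [20].

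## 2. A stable norm on the holonomy bundle

Let $Q_0$ be the set of frames obtained from $u_0$ by parallel transport along piecewise smooth curves. Let $G_0=\{g\in O(d):u_0g\in Q_0\}$ be the holonomy group and $G$ its closure. By the reduction theorem [16, Chapter II], $Q_0$ is a principal $G_0$-subbundle of $O(M)$. Hence $Q=Q_0G$ is a compact principal $G$-subbundle. It is invariant under parallel transport, so the $A_i$ are tangent to it. Clearly $N$ is a seminorm on $C(Q,\mathbb R^d)$, and $N(a)\le\|a\|_\infty$.

Write $A_\xi=\sum_i\xi^iA_i$. A *control* is a measurable function $t\mapsto\xi_t\in\mathbb R^d$ with $|\xi_t|\le1$. Its trajectory from $u\in Q$ is the solution of $\dot u(t)=A_{\xi_t}(u(t))$, $u(0)=u$. For $g\in G$, the curve $u(t)g$ is the trajectory from $ug$ of the control $g^{-1}\xi$.

**LEMMA 2.1.** *For every $\varepsilon>0$ there is $L<\infty$ with the following property. For all $u,v\in Q$, some control on $[0,L]$ steers $u$ to a frame $vg$ with $g\in G$ and $\|g-I\|\le\varepsilon$.*

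PROOF. Choose $g_1,\dots,g_n\in G_0$ that are $\varepsilon$-dense in $G$. Realize them by loops at $m_0$, each run at speed at most one within a common time $L_0$.

Transport $u$ and $v$ to $m_0$ along minimizing geodesics. This gives frames $u_0k$ and $u_0k'$ with $k,k'\in G$. Choose $j$ with $\|g_j-k'k^{-1}\|\le\varepsilon$. The $j$th loop carries $u_0k$ to $u_0g_jk=u_0k'g$, where $g=k'^{-1}g_jk$ satisfies $\|g-I\|\le\varepsilon$. Following the second geodesic backwards, we arrive at $vg$. Since the zero control is allowed, we may take $L=L_0+2\operatorname{diam}M$. □

For $a\in C^\infty(Q,\mathbb R^d)$, put

$$I_T(u,\xi)=\int_0^T\langle a(u(t)),\xi_t\rangle\,dt,\qquad W_T(u)=\sup_\xi I_T(u,\xi).$$

**PROPOSITION 2.2.** *As $T\to\infty$, $W_T(u)/T\to N(a)$ uniformly in $u\in Q$.*

PROOF. *Step 1.* For smooth $\varphi$, the integral of $\langle\nabla^H\varphi(u(t)),\xi_t\rangle$ over $[0,T]$ is $\varphi(u(T))-\varphi(u)$. Hence

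$$W_T\le T\|a-\nabla^H\varphi\|_\infty+2\|\varphi\|_\infty,$$

and $\limsup_T\max_QW_T/T\le N(a)$.

*Step 2.* Fix $T>0$ and put $c=\max_QW_T/T$. We show that $N(a)\le c$. Define

$$F(u)=\frac1T\int_0^TW_t(u)\,dt.$$

By Gronwall's inequality, the functions $I_t(\cdot,\xi)$ are Lipschitz on $Q$, for any fixed Riemannian metric, uniformly in $t\le T$ and in $\xi$. So $F$ is Lipschitz.

Let $u(\cdot)$ be the trajectory from $u$ of a constant unit control $e$. Concatenating controls gives $I_\tau(u,e)+W_t(u(\tau))\le W_{t+\tau}(u)$. We average over $t\in[0,T]$. Since $W_t\ge0$, and $W_t\le cT+\tau\|a\|_\infty$ for $T\le t\le T+\tau$, we obtain

$$I_\tau(u,e)+F(u(\tau))-F(u)\le\frac1T\int_T^{T+\tau}W_t(u)\,dt\le c\tau+\frac{\tau^2\|a\|_\infty}T.$$

Divide by $\tau$ and let $\tau\downarrow0$. As $e$ is arbitrary, $|a+\nabla^HF|\le c$ wherever $F$ is differentiable, hence almost everywhere.

Take a finite partition of unity $(\chi_j)$ subordinate to charts of $Q$, and let $F_j^\eta$ be the mollification of $F$ at scale $\eta$ in the $j$th chart. The function $a$ and the coefficients of the $A_i$ are smooth, and $dF$ is bounded. Therefore $|a+\nabla^HF_j^\eta|\le c+O(\eta)$ on the support of $\chi_j$. The smooth function $\varphi=\sum_j\chi_jF_j^\eta$ satisfies

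$$a+\nabla^H\varphi=\sum_j\chi_j\,(a+\nabla^HF_j^\eta)+\sum_j(F_j^\eta-F)\nabla^H\chi_j.$$

Thus $\|a+\nabla^H\varphi\|_\infty\le c+O(\eta)$, and $N(a)\le c$.

*Step 3.* Let $\rho(\varepsilon)$ be the supremum of $|g\,a(vg)-a(v)|$ over $v\in Q$ and $g\in G$ with $\|g-I\|\le\varepsilon$. Then $\rho(\varepsilon)\to0$ as $\varepsilon\to0$, and for such $g$,

$$I_T(vg,g^{-1}\xi)\ge I_T(v,\xi)-T\rho(\varepsilon).$$

By Lemma 2.1, for all $u,v\in Q$,

$$W_{L+T}(u)\ge W_T(v)-T\rho(\varepsilon)-L\|a\|_\infty.$$

Maximizing over $v$ and using Step 2, we get $\liminf_T\min_QW_T/T\ge N(a)-\rho(\varepsilon)$. Now let $\varepsilon\to0$. □

We also need a lower bound obtained by averaging. Let $du$ be the normalized Haar measure on each fibre $Q_y$, and let $\mathfrak m=du\,dy$ on $Q$. For smooth $\Psi:Q\to\mathbb R^d$, let $A\Psi(u)$ be the matrix $\xi\mapsto A_\xi\Psi(u)$, and define a vector field on $M$ by

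$$X_\Psi(y)=\int_{Q_y}u\Psi(u)\,du.$$

Parallel transport preserves the measures $du$. Differentiating along a curve therefore gives

$$\nabla X_\Psi(y)=\int_{Q_y}u\,A\Psi(u)\,u^{-1}\,du. \tag{2.1}$$

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$. Taking the trace in (2.1) with $\Psi=\varphi e_i$, we find $\int_QA_i\varphi\,d\mathfrak m=\int_M\operatorname{div}X_\Psi\,dy=0$. So constants are orthogonal to horizontal gradients in $L^2(\mathfrak m;\mathbb R^d)$.

Let $\Pi$ be the projection onto the orthogonal complement of $\{\nabla^H\varphi:\varphi\in C^\infty(Q)\}$. Define a nonnegative quadratic form on $\mathbb R^d$ by

$$\Gamma(w)=\|\Pi(\mathrm{Ric}_{\cdot}\,w)\|_{L^2(\mathfrak m)}^2.$$

**PROPOSITION 2.3.** *For all $h\in H_0$,*

$$\sigma(h)^2\ge\|h\|_H^2+\frac14\int_0^1\Gamma(h(s))\,ds.$$

PROOF. Let $\overline{\mathrm{Ric}}=\int_Q\mathrm{Ric}_u\,d\mathfrak m$. Since $N(a)\ge\|\Pi a\|_{L^2(\mathfrak m)}$ and $\Pi$ fixes constants,

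$$N(a_s^h)^2\ge|\dot h(s)|^2+\langle\dot h(s),\overline{\mathrm{Ric}}\,h(s)\rangle+\tfrac14\Gamma(h(s)).$$

The matrix $\overline{\mathrm{Ric}}$ is symmetric and $h(0)=h(1)=0$, so the middle term integrates to zero. □

## 3. Laplace asymptotics on path spaces

The norm $\|\cdot\|_\psi$ is complete, and $\|Z\|_{L^p}\le C\sqrt p\,\|Z\|_\psi$ with a universal constant. We use three further elementary facts.

**(O1)** If $Z$ is the terminal value of a continuous martingale starting at $0$ whose bracket is at most a constant $v$, then $E[e^{\theta Z}]\le e^{\theta^2v/2}$. Integrating against a Gaussian law in $\theta$ gives $\|Z\|_\psi\le2\sqrt v$. For bounded $Z$ we have $\|Z\|_\psi\le2\|Z\|_\infty$.

**(O2)** If $P'\le DP$ on a $\sigma$-field for which $Z$ is measurable, where $D\ge1$, then $\|Z\|_{\psi(P')}\le\sqrt D\,\|Z\|_{\psi(P)}$. This follows from $D(e^{z/D}-1)\le e^z-1$ for $z\ge0$.

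**(O3)** $E[e^{\theta Z}]\le2\exp(\theta^2\|Z\|_\psi^2/4)$. This follows from $\theta Z\le Z^2/c^2+\theta^2c^2/4$.

Write $\Lambda_Z(\theta)=\log E[e^{\theta Z}]$. We say that $Z$ has *tail variance* $v$ if $\Lambda_Z(\theta)/\theta^2\to v/2$ as $|\theta|\to\infty$.

**LEMMA 3.1.** *If $Z_n$ has tail variance $v_n$, $v_n\to v$ and $\|Z-Z_n\|_\psi\to0$, then $Z$ has tail variance $v$.*

PROOF. For conjugate exponents $p,q$, Hölder's inequality gives

$$\Lambda_Z(\theta)\le\tfrac1p\Lambda_{Z_n}(p\theta)+\tfrac1q\Lambda_{Z-Z_n}(q\theta),\qquad \Lambda_{Z_n}(\theta/p)\le\tfrac1p\Lambda_Z(\theta)+\tfrac1q\Lambda_{Z_n-Z}(q\theta/p).$$

With $\varepsilon_n=\|Z-Z_n\|_\psi$, it follows from (O3) that

$$\frac{v_n}{2p}-\frac{q\varepsilon_n^2}{4p}\le\liminf_{|\theta|\to\infty}\frac{\Lambda_Z(\theta)}{\theta^2}\le\limsup_{|\theta|\to\infty}\frac{\Lambda_Z(\theta)}{\theta^2}\le\frac{pv_n}2+\frac{q\varepsilon_n^2}4.$$

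Let $n\to\infty$ and then $p\downarrow1$. □

For $u\in Q$, let $P_u$ be a probability under which $x$ is a standard Brownian motion and $U$ solves $dU=\sum_iA_i(U)\circ dx^i$ with $U_0=u$. The process $U$ stays in $Q$. The case $u=u_0$ corresponds to $\mu$.

**PROPOSITION 3.2.** *Let $a\in C^\infty(Q,\mathbb R^d)$ and $\tau>0$, and put $Z_\tau=\int_0^\tau\langle a(U_s),dx(s)\rangle$. Then, uniformly in $u\in Q$,*

$$\lim_{|\theta|\to\infty}\theta^{-2}\log E_u[e^{\theta Z_\tau}]=\tfrac12\tau N(a)^2.$$

PROOF. Since $N(-a)=N(a)$, it suffices to let $\theta\to+\infty$.

*Upper bound.* For smooth $\varphi$, Itô's formula gives

$$\int_0^\tau\langle\nabla^H\varphi(U_s),dx(s)\rangle=\varphi(U_\tau)-\varphi(U_0)-\frac12\int_0^\tau\sum_iA_i^2\varphi(U_s)\,ds.$$

The right side is bounded by a constant $C_{\varphi,\tau}$. By (O1),

$$\log E_u[e^{\theta Z_\tau}]\le C_{\varphi,\tau}\,\theta+\tfrac12\theta^2\tau\|a-\nabla^H\varphi\|_\infty^2.$$

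Divide by $\theta^2$, let $\theta\to\infty$, and take the infimum over $\varphi$.

*Lower bound.* Write $N=N(a)$. If $N=0$, Jensen's inequality suffices. Suppose that $N>0$ and fix $\varepsilon>0$. By Proposition 2.2, we can fix $T$ such that $W_T(u)>T(N-\varepsilon)$ for all $u$. Set

$$n=\lceil\tau\theta N/T\rceil,\qquad \ell=\tau/n,\qquad c=T/\ell.$$

Then $c/\theta\to N$. We cut $[0,\tau]$ into $n$ intervals of length $\ell$, and on each we make $U$ follow a nearly optimal trajectory, sped up by the factor $c$.

Given $u$, choose a control $\xi$ with $I_T(u,\xi)>T(N-\varepsilon)$, and let $u(\cdot)$ be its trajectory. Let $P'$ be the Cameron–Martin shift of $P_u$ under which $x(s)-\int_0^sc\,\xi_{cr}\,dr$, $s\le\ell$, is a Brownian motion. Its relative entropy with respect to $P_u$ is at most $c^2\ell/2=cT/2$. Put $V_t=U_{t/c}$. By Jensen's inequality,

$$\log E_u[e^{\theta Z_\ell}]\ge\theta E'[Z_\ell]-\frac{cT}2=\theta\,E'\!\int_0^T\langle a(V_t),\xi_t\rangle\,dt-\frac{cT}2. \tag{3.1}$$

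Under $P'$ there is a Brownian motion $B$ such that

$$dV_t=A_{\xi_t}(V_t)\,dt+c^{-1/2}\sum_iA_i(V_t)\circ dB^i_t,\qquad V_0=u.$$

Embed $Q$ in a Euclidean space and extend the $A_i$ to smooth compactly supported fields. The Itô isometry and Gronwall's inequality give

$$\sup_{t\le T}E'|V_t-u(t)|^2\le C_T/c,\qquad c\ge1,$$

with $C_T$ independent of $u$, $\xi$ and $c$. Hence for all large $\theta$, and all $u$ simultaneously, the right side of (3.1) is at least $T(\theta(N-2\varepsilon)-c/2)$.

Apply the Markov property at the times $\ell,2\ell,\dots,(n-1)\ell$. Since $nT=\tau c$,

$$\inf_u\log E_u[e^{\theta Z_\tau}]\ge\tau c\,\big(\theta(N-2\varepsilon)-c/2\big).$$

After division by $\theta^2$, the right side tends to $\tau N(N/2-2\varepsilon)$. Finally let $\varepsilon\to0$. □

**THEOREM 3.3.** *Let $a\in L^2([0,1];C(Q,\mathbb R^d))$. Under $\mu$, the integral $J(a)=\int_0^1\langle a_s(U_s),dx(s)\rangle$ has tail variance $\int_0^1N(a_s)^2ds$.*

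PROOF. If $s\mapsto a_s$ is a step function with values in $C^\infty(Q,\mathbb R^d)$, this follows from the Markov property and the uniformity in Proposition 3.2. Such step functions are dense for the norm $\|a\|=(\int_0^1\|a_s\|_\infty^2ds)^{1/2}$. By (O1), $\|J(a)-J(a')\|_{\psi(\mu)}\le2\|a-a'\|$. The seminorm $(\int_0^1N(a_s)^2ds)^{1/2}$ is bounded by $\|a\|$, and so is continuous. Lemma 3.1 completes the proof. □

## 4. Sub-Gaussian convergence of divergence functionals

The bounds on the density (1.1) degenerate as $s\to1$. We control the end of the loop by time reversal, using three classical facts.

- The measure $\nu$ is invariant under $\gamma\mapsto\hat\gamma$, where $\hat\gamma(s)=\gamma(1-s)$. This follows from the symmetry of the heat kernel.
- Under $\nu$, $\gamma$ is a continuous semimartingale on the closed interval $[0,1]$; see [2, 6, 14]. Hence so are $U$ and $x$.
- Parallel transport along a continuous semimartingale is the limit in probability of parallel transport along its geodesic interpolations, as the mesh tends to zero [8, Chapters VII and VIII].

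For a functional $F$ of the loop, write $\hat F(\gamma)=F(\hat\gamma)$. Let $g=u_0^{-1}U_1\in O(d)$ be the random holonomy. For a smooth field $B$ of endomorphisms of $TM$, put $B_u=u^{-1}Bu$ and

$$Z^B_s=\int_0^sU_r^{-1}B\circ d\gamma(r)=\int_0^sB_{U_r}\circ dx(r).$$

**LEMMA 4.1.** *Almost surely under $\nu$, for all $s\in[0,1]$,*

$$\hat U_s=U_{1-s}\,g^{-1},\qquad \hat Z^B_s=g\,(Z^B_{1-s}-Z^B_1).$$

PROOF. For a piecewise smooth loop, $s\mapsto U_{1-s}g^{-1}$ is a horizontal lift of $\hat\gamma$ starting at $u_0$, so the first identity holds. For fine enough mesh, dyadic geodesic interpolation commutes with reversal. Passing to the limit proves the first identity at dyadic times, and continuity extends it to all times.

Embed $M$ isometrically in $\mathbb R^l$. Regard $F_r=U_r^{-1}B$ as a $d\times l$ matrix that vanishes on normal vectors. By the first identity, $\hat F_r=gF_{1-r}$. The Stratonovich integral $Z^B$ is the limit in probability of the dyadic sums

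$$\sum_k\tfrac12(F_{r_k}+F_{r_{k+1}})\big(\gamma(r_{k+1})-\gamma(r_k)\big).$$

For dyadic $s$, the sum for $\hat\gamma$ over $[0,s]$ is $-g$ times the sum for $\gamma$ over $[1-s,1]$. This and continuity give the second identity. □

**PROPOSITION 4.2.** *There is $C=C(M,B)$ such that, for all $0\le s\le t<1$ and all deterministic $k\in L^2([s,t],\mathbb R^d)$,*

$$\Big\|\int_s^t\langle k(r),dZ^B_r\rangle\Big\|_{\psi(\nu)}\le C\,\|k\|_{L^2[s,t]}.$$

PROOF. Write $Z=Z^B$. Under $\mu$, and therefore under $\nu$ on $[0,1)$, we have the Itô decomposition

$$dZ_r=B_{U_r}\,dx(r)+b^B(U_r)\,dr,\qquad b^B(u)=\frac12\sum_iA_i(B_ue_i). \tag{4.1}$$

Both coefficients are bounded. By (O1), (O2) and (1.1), for each $t<1$ and scalar $f\in L^2[0,t]$,

$$\Big\|\int_0^tf\,dZ^i\Big\|_{\psi(\nu)}\le C_t\|f\|_{L^2[0,t]}. \tag{4.2}$$

The case $t=1/2$ proves the proposition for intervals contained in $[0,1/2]$. By invariance of $\nu$, the estimate (4.2) also holds for $\hat Z$.

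Now let $1/2\le s\le t<1$. For step functions $k$, Lemma 4.1 gives

$$\int_s^t\langle k(r),dZ_r\rangle=-\sum_{i,j}g_{ij}\int_{1-t}^{1-s}k^j(1-r)\,d\hat Z^i_r.$$

By (4.2), this extends to all $k\in L^2$. The anticipating factors $g_{ij}$ stand outside the integrals and are bounded by one. Since $[1-t,1-s]\subset[0,1/2]$, the right side has norm at most $d^2C_{1/2}\|k\|_{L^2[s,t]}$. A general interval is split at $1/2$. □

PROOF OF THEOREM 1.1(i). By (4.1) and the symmetry of $\mathrm{Ric}$, for $s\le t<1$,

$$\delta_t(h)-\delta_s(h)=\int_s^t\langle\dot h,dZ^{\mathrm{Id}}\rangle+\frac12\int_s^t\langle h,dZ^{\mathrm{Ric}}\rangle-\frac12\int_s^t\langle h(r),b^{\mathrm{Ric}}(U_r)\rangle\,dr.$$

Since $h(1)=0$, we have $\sup_{[s,1]}|h|^2\le\int_s^1|\dot h|^2dr$. Proposition 4.2 yields

$$\|\delta_t(h)-\delta_s(h)\|_{\psi(\nu)}\le C\Big(\int_s^1|\dot h|^2dr\Big)^{1/2}.$$

So $\delta_t(h)$ is Cauchy in the Orlicz norm as $t\to1$. Its limit coincides with the $L^1(\nu)$-limit $\delta(h)$. Letting $t\to1$ gives the estimate. □

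## 5. The exact exponent of divergence functionals

We can now transfer Theorem 3.3 from paths to loops.

PROOF OF THEOREM 1.1(ii). Write $\sigma=\sigma(h)$. It is finite because $N(a)\le\|a\|_\infty$, and $\sigma\ge\|h\|_H>0$ by Proposition 2.3.

Fix $s<1$. By Theorem 3.3, $\delta_s(h)$ has tail variance $\int_0^sN(a^h_r)^2dr$ under $\mu$. By (1.1), its logarithmic Laplace transforms under $\mu$ and $\nu$ differ by a bounded function of $\theta$. So it has the same tail variance under $\nu$. Let $s\to1$. Part (i) and Lemma 3.1 show that $\delta(h)$ has tail variance $\sigma^2$ under $\nu$. This is the first limit in (1.6).

It follows that for every $z\in\mathbb R$,

$$\lim_{t\to\infty}t^{-2}\log E_\nu\big[\exp\big(t^2z\cdot\delta(h)/t\big)\big]=\tfrac12\sigma^2z^2.$$

The limit is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [5, Theorem 2.3.6], $\delta(h)/t$ satisfies the large deviation principle with speed $t^2$ and rate function $w\mapsto w^2/(2\sigma^2)$. Applying it to $(1,\infty)$ and $(-\infty,-1)$ gives (1.5).

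Consequently, for each $\varepsilon\in(0,1)$ there are $c,C>0$ such that

$$c\,e^{-(1+\varepsilon)t^2/(2\sigma^2)}\le\nu(|\delta(h)|>t)\le C\,e^{-(1-\varepsilon)t^2/(2\sigma^2)},\qquad t\ge0.$$

Integration against $2\lambda te^{\lambda t^2}dt$ proves the assertions on exponential integrability. For the moments, integrate against $pt^{p-1}dt$ and use

$$\int_0^\infty pt^{p-1}e^{-t^2/(2v)}dt=(2v)^{p/2}\int_0^\infty z^{p/2}e^{-z}dz.$$

By Stirling's formula, the $p$th root of this quantity is asymptotic to $\sqrt{vp/e}$. Letting $\varepsilon\to0$ gives the second limit in (1.6). □

## 6. The optimal exponent under a Ricci bound

By Theorem 1.1, Corollary 1.2 amounts to the inequality $\sigma(h)\le\|h\|_H/\cos\beta$, together with a case of equality.

PROOF OF COROLLARY 1.2. If $R=0$, then $\sigma(h)=\|h\|_H$ and a flat torus is an example. Assume $R>0$, and put $\omega=2\beta$ and $r=R/2=\omega\tan\beta$.

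On $[0,1/2]$ let $f(s)=\int_0^s|\dot h|$. Then $N(a_s^h)\le f'(s)+rf(s)$, so

$$\int_0^{1/2}N(a_s^h)^2ds\le\int_0^{1/2}f'^2\,ds+rf(\tfrac12)^2+r^2\int_0^{1/2}f^2\,ds. \tag{6.1}$$

The function $\zeta(s)=\omega\cot\omega s$ satisfies $\zeta'+\zeta^2=-\omega^2$. Also $\zeta f^2\to0$ as $s\downarrow0$, because $f(s)^2\le s\int_0^sf'^2$. Integration by parts gives

$$0\le\int_0^{1/2}(f'-\zeta f)^2ds=\int_0^{1/2}f'^2\,ds-\omega\cot\beta\,f(\tfrac12)^2-\omega^2\int_0^{1/2}f^2\,ds. \tag{6.2}$$

Multiply (6.2) by $\tan^2\beta$. It follows that the last two terms of (6.1) add up to at most $\tan^2\beta\int_0^{1/2}f'^2ds$. The same argument applies to $[1/2,1]$, with $f(s)=\int_{1-s}^1|\dot h|$. Hence $\sigma(h)^2\le(1+\tan^2\beta)\|h\|_H^2$, as required.

For equality, give $(\mathbb R/2\pi\mathbb Z)^2$ the metric $dz_1^2+e^{\cos z_1}dz_2^2$. Its Gauss curvature is

$$\tfrac14\big((1+\cos z_1)^2-2\big)\in[-\tfrac12,\tfrac12].$$

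The circles $z_1=0$ and $z_1=\pi$ are closed geodesics on which the curvature is $1/2$ and $-1/2$, respectively. Rescale the metric so that these values become $\pm R$. Let $M$ be the product of this surface with a flat torus of dimension $d-2$.

Choose a unit vector $e\in\mathbb R^d$ with $u_0e$ tangent to the surface. The surface is oriented and not flat, so its holonomy group is $SO(2)$. Over each of the two geodesics there is therefore a frame $u\in Q$ with $ue$ tangent to that geodesic. The constant controls $e$ and $-e$ keep the frame over the geodesic. Along these trajectories, $\mathrm{Ric}_ue=Re$ over the first geodesic and $\mathrm{Ric}_ue=-Re$ over the second. If $h=\alpha e$ with $\alpha$ scalar, Proposition 2.2 gives

$$N(a_s^h)\ge\max_\pm|\alpha'(s)\pm r\alpha(s)|=|\alpha'(s)|+r|\alpha(s)|.$$

Take $\alpha(s)=\sin(\omega\min(s,1-s))$. Then $f(s)=\sin\omega s$ on both halves, and (6.1) and (6.2) are equalities. Thus $\sigma(h)=\|h\|_H/\cos\beta$. □

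## 7. Divergence functionals and Ricci solitons

We first relate the form $\Gamma$ of Section 2 to $\mathcal E$.

**LEMMA 7.1.** *The form $\Gamma$ is $G$-invariant, and $\sum_j\Gamma(e_j)\ge d\kappa^2+\mathcal E$.*

PROOF. For $g\in G$, the map $(T_ga)(u)=g\,a(ug)$ is an orthogonal transformation of $L^2(\mathfrak m;\mathbb R^d)$. It sends $\nabla^H\varphi$ to the horizontal gradient of $u\mapsto\varphi(ug)$, so it commutes with $\Pi$. It also sends $\mathrm{Ric}_\cdot\,w$ to $\mathrm{Ric}_\cdot\,gw$. Hence $\Gamma(gw)=\Gamma(w)$.

Using the symmetry of $\mathrm{Ric}_u$, and then (2.1) with Jensen's inequality on each fibre, we have

$$\sum_j\Gamma(e_j)=\inf_\Psi\int_Q|\mathrm{Ric}_u-A\Psi(u)|_{HS}^2\,d\mathfrak m\ge\inf_X\int_M|\mathrm{Ric}-\nabla X|_{HS}^2\,dy.$$

The trace of $\mathrm{Ric}-\kappa\,\mathrm{Id}-\nabla X$ has integral zero. So the last infimum equals $d\kappa^2+\mathcal E$. □

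The next lemma is a standard soliton computation, included for completeness.

**LEMMA 7.2.** *If $\mathcal E=0$, then $M$ is a gradient Ricci soliton. If also $\kappa=0$, then $M$ is Ricci flat.*

PROOF. Put $T=\mathrm{Ric}-\kappa\,\mathrm{Id}$. The field $\nabla^*T$ is orthogonal to the parallel vector fields, which form the kernel of the elliptic operator $\nabla^*\nabla$. So $\nabla^*\nabla X=\nabla^*T$ has a smooth solution, and this solution attains the infimum defining $\mathcal E$. Therefore $\nabla X=T$.

In particular, $\nabla X$ is symmetric and $\operatorname{div}X=S-d\kappa$. Take the divergence of $\nabla X=T$. The Ricci and Bianchi identities give $\nabla S+\mathrm{Ric}\,X=\frac12\nabla S$, that is,

$$\mathrm{Ric}\,X=-\tfrac12\nabla S. \tag{7.1}$$

Also $\frac12\nabla|X|^2=\mathrm{Ric}\,X-\kappa X$, so that $\kappa X=-\frac12\nabla(S+|X|^2)$. If $\kappa\ne0$, then $X=-\nabla f$ for a smooth $f$, and $M$ is a gradient soliton.

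If $\kappa=0$, the divergence of (7.1) is $\Delta S+\langle X,\nabla S\rangle=-2|\mathrm{Ric}|_{HS}^2$. By the strong minimum principle $S$ is constant, and hence $\mathrm{Ric}=0$. □

PROOF OF THEOREM 1.3. Assume (a). For $w\in\mathbb R^d$, the function $\varphi(u)=-\frac12\langle\nabla f,uw\rangle$ satisfies $\nabla^H\varphi=\frac12(\mathrm{Ric}_u-\kappa I)w$. Moreover $N(v)=|v|$ for constant $v$, since $\Pi v=v$. Hence

$$N(a_s^h)=|\dot h(s)+\tfrac12\kappa h(s)|.$$

Squaring and integrating gives (b). Clearly (b) implies (c).

Let $\alpha\ne0$ be a smooth scalar function vanishing at $0$ and $1$. By Proposition 2.3 and Lemma 7.1,

$$\sum_j\sigma(\alpha e_j)^2\ge\sum_j\sigma_0(\alpha e_j)^2+\frac{\mathcal E}4\int_0^1\alpha^2ds.$$

So (c) implies (d). By Lemma 7.2, (d) implies (a).

If $\sigma(h)=\|h\|_H$ for all $h$, then (c) holds. Then (b) forces $\kappa=0$, and Lemma 7.2 gives $\mathrm{Ric}=0$. The converse is a case of (b).

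Finally, if $G$ acts irreducibly, the invariant quadratic form $\Gamma$ is a multiple of $|w|^2$. By Lemma 7.1 the multiple is at least $\kappa^2+\mathcal E/d$. Proposition 2.3 now gives (1.7). □

## 8. Cameron–Martin densities on loop spaces

Fix $h\in H_0$, and write $\delta=\delta(h)$ and $\Lambda(\theta)=\log E_\nu[e^{\theta\delta}]$. We combine (1.6) with a variable-exponent argument, as in [7, 21].

**PROPOSITION 8.1.** *For all $p>1$ and $t\in\mathbb R$,*

$$\log\|K_t\|_{L^p(\nu)}\le(p-1)\int_{p-1}^p\frac{\Lambda(tz)}{z^2}\,dz.$$

PROOF. Replacing $h$ by $-h$ if necessary, we may assume $t>0$. Let $Y_s=\int_0^s\delta\circ\Phi_r\,dr$. By (1.2) and the flow property, $K_s\circ\Phi_s=e^{Y_s}$. Put $c=(p-1)t$ and $\rho=\rho(s)=1+c/s$. For $0<s\le t$, define

$$F(s)=E_\nu[K_s^{\rho}]=E_\nu[\exp(cY_s/s)].$$

For every $\lambda>0$, the quantity $E_\nu[e^{\lambda|\delta\circ\Phi_r|}]=E_\nu[e^{\lambda|\delta|}K_r]$ is bounded for $r\in[0,t]$. This follows from the Cauchy–Schwarz inequality, (1.2) with $p=2$, and Theorem 1.1. By Jensen's inequality, $E_\nu[e^{\lambda|Y_s|/s}]$ is bounded on $(0,t]$ as well. Thus $F$ is bounded, and $F\ge1$. By Fubini's theorem, $F$ is locally absolutely continuous and may be differentiated under the expectation for almost every $s$.

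Let $E_s$ denote expectation under the probability $K_s^\rho\nu/F(s)$. Its relative entropy with respect to $\nu$ is $\mathcal H_s=\rho E_s[\log K_s]-\log F(s)$. Then

$$(\log F)'(s)=\frac csE_s[\delta]-\frac c{s^2}E_s[\log K_s]=\frac c{s(c+s)}\Big((c+s)E_s[\delta]-\mathcal H_s-\log F(s)\Big).$$

The entropy inequality gives $(c+s)E_s[\delta]-\mathcal H_s\le\Lambda(c+s)$. Therefore

$$\frac d{ds}\Big(\frac s{c+s}\log F(s)\Big)\le\frac{c\,\Lambda(c+s)}{(c+s)^2}.$$

The function being differentiated tends to $0$ as $s\downarrow0$ and equals $\log\|K_t\|_{L^p(\nu)}$ at $s=t$. Integrate and substitute $c+s=tz$. □

PROOF OF THEOREM 1.4. The case $h=0$ is trivial. Otherwise, by (1.6) and the continuity of $\Lambda$, there is $c_\varepsilon$ such that $\Lambda(\theta)\le c_\varepsilon+\frac12(\sigma(h)^2+\varepsilon)\theta^2$ for all real $\theta$. Since $(p-1)\int_{p-1}^pz^{-2}dz=1/p$, Proposition 8.1 gives

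$$\log\|K_t\|_{L^p(\nu)}\le\frac{c_\varepsilon}p+\frac12(p-1)t^2(\sigma(h)^2+\varepsilon).$$

Multiply by $p$ and exponentiate. □

## 9. Two remarks

**REMARK 9.1.** Since $|\int a\,d\mathfrak m|\le N(a)\le\|a\|_\infty$, we always have

$$\int_0^1|\dot h+\tfrac12\overline{\mathrm{Ric}}\,h|^2ds\le\sigma(h)^2\le\int_0^1\max_Q|a^h_s|^2ds. \tag{9.1}$$

Neither bound gives the exponent in general. In the example of Section 6, $\overline{\mathrm{Ric}}=0$ by the Gauss–Bonnet theorem, and the first inequality is strict. On a gradient soliton,

$$\max_Q|a_s^h|^2\ge\int_Q|a_s^h|^2d\mathfrak m=N(a_s^h)^2+\frac14\int_Q|(\mathrm{Ric}_u-\kappa I)h(s)|^2d\mathfrak m.$$

So the second inequality is strict for some $h$ on every compact gradient soliton that is not Einstein, such as those of Koiso [17]. A pointwise bound on the integrand of $\delta(h)$, which is the source of (1.3), therefore cannot yield the exact exponent in general.

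**REMARK 9.2.** As in [19, Remark 1.1], one may use a metric connection with skew-symmetric torsion, replacing $\mathrm{Ric}$ in $a^h$ by the Ricci tensor of the dual connection. Proposition 2.2, formula (2.1) and Section 3 are unchanged, and the trace of $\nabla X$ is still the Riemannian divergence. In Section 4 one takes $B$ to be the transpose of that tensor. The first inequality in (9.1) and uniqueness for linear differential equations show that $\sigma(h)>0$ for $h\ne0$. Hence Theorem 1.1 holds in this setting, with $\sigma(h)>0$ in place of $\sigma(h)\ge\|h\|_H$.
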